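\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{{\cal C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Erg}{\operatorname{Erg}}
\newcommand{\Cons}{\operatorname{Cons}}

\begin{document}

\title{Infinite Transformations with Prescribed Ergodic Products of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all possibilities for the family of tuples of nonzero
integers $(k_1,\ldots,k_r)$, $r\geq 2$, such that
$T^{k_1}\times\cdots\times T^{k_r}$ is ergodic. The family is closed under
permuting, deleting and rescaling entries, and every family with these
properties comes from a rank one infinite measure preserving $T$. In
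particular, $T$ can have infinite ergodic index while $T\times T^{-1}$ is
not ergodic, which answers a question of Bergelson.
\end{abstract}

\section{Introduction}

For a finite measure preserving transformation $T$, the products
$T^{k_1}\times\cdots\times T^{k_r}$ of two or more nonzero powers all behave
alike: each is ergodic if $T$ is weakly mixing, and none is otherwise. This
breaks down in infinite measure. Kakutani and Parry \cite{kp} found Markov
shifts whose Cartesian powers are ergodic up to a given order and no
further. They also found shifts all of whose Cartesian powers are ergodic,
a property called {\bf infinite ergodic index}. Day, Grivna, McCartney and
Silva \cite{dgms} constructed a rank one infinite transformation that is
{\bf power weakly mixing}, meaning that every product of nonzero powers is
ergodic. Adams, Friedman and Silva \cite{afs} showed that infinite ergodic
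index does not force $T\times T^2$ to be ergodic.

Bergelson then asked whether there is a $T$ of infinite ergodic index with
$T\times T^{-1}$ not ergodic \cite[Problem P10]{d1}. Clancy et al.\
\cite{cfk} obtained $T\times T$ ergodic with $T\times T^{-1}$ not ergodic.
Danilenko \cite{d2} simplified their construction and extended it to
Abelian groups, but in his examples $T\times T\times T$ is not
conservative. The question is recorded as open in \cite{lsa}, and we know
of no later solution. Other patterns have also been realized. Adams and
Silva \cite{as} showed that the ratios $p/q\in(0,1)$ for which
$T^p\times T^q$ is ergodic, and the larger set of ratios for which it is
conservative, can be chosen at will. Loh, Silva and Athiwaratkun
\cite{lsa} prescribed the orders up to which the Cartesian powers are
ergodic and conservative.

Here we find all the patterns that ergodicity can follow. Let $\cT$ be the
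set of tuples $k=(k_1,\ldots,k_r)$ of nonzero integers, of any length
$r\geq 2$. Put $T_k=T^{k_1}\times\cdots\times T^{k_r}$ and
$$
\Erg(T)=\{k\in\cT: T_k \text{ is ergodic}\},\quad
\Cons(T)=\{k\in\cT: T_k \text{ is conservative}\}.
$$
For $l,k\in\cT$ write $l\preceq k$ if there are a nonzero rational $\rho$
and an injective map $\pi$ of indices with $l_i=\rho k_{\pi(i)}$ for all
$i$. Call $E\subset\cT$ {\bf hereditary} if $l\preceq k$ and $k\in E$ imply
$l\in E$. We prove in Theorem~\ref{main} that \emph{a family $E\subset\cT$
equals $\Erg(T)$ for some $T$ if and only if it is hereditary}. Moreover,
$T$ can be taken rank one, infinite measure preserving, and either rigid or
of zero type. The case $E=\cT$ is power weak mixing, and the family of
tuples of constant sign answers Bergelson's question.

We also prescribe $\Cons(T)$ together with $\Erg(T)$
(Theorem~\ref{joint}). This joint result is complete for products of
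positive powers, and for two-fold products of rank one transformations. For
longer products with mixed signs it needs a hypothesis that we have not
been able to remove.

Section 2 contains the necessary condition and two lemmas on finite sets of
vectors. In section 3 we use these sets to place the spacers, and prove the
theorems. The passage from finite sets to transformations follows
\cite{cfk} and \cite{d2}: ergodicity comes from matching a fixed proportion
of each rectangle, and its failure comes from discarding a summable
sequence of exceptional sets and comparing scales from the top down. The
new ingredients are Lemmas~\ref{exchange} and~\ref{block}.

\section{Matching Properties}

All transformations are invertible and preserve a nonatomic
$\sigma$-finite measure $\mu$ on a standard space $X$. Thus ergodic
transformations are conservative. We say $T$ is of {\bf zero type} if
$\mu(T^mA\cap B)\to 0$ as $|m|\to\infty$ for all $A,B$ of finite measure.
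It is {\bf rigid} if there is a sequence $m_n\to\infty$ with
$\mu(T^{m_n}A\bigtriangleup A)\to 0$ for all $A$ of finite measure. On
$X^r$, let $R_i$ be the map that applies $T$ to the $i$th coordinate and
fixes the others.

We describe cutting and stacking by the positions of the copies. The column
$\cC_1$ has the single level $[0,1)$, and $h_1=1$. Suppose $\cC_n$ has base
$B_n$ and levels at heights $0,\ldots,h_n-1$. To continue, choose a finite
set $D_n$ with $|D_n|\geq 2$, a function $p_n:D_n\to\Z$ with minimum $0$
whose values at distinct points differ by at least $h_n$, and an integer
$h_{n+1}\geq h_n+\max p_n$. Cut $\cC_n$ into {\bf copies} of equal width,
one for each $c\in D_n$. In $\cC_{n+1}$ put the bottom of copy $c$ at
height $p_n(c)$, and fill the unused heights below $h_{n+1}$ with spacers.
Translating each level to the next defines a {\bf rank one}
transformation $T$, which is ergodic.

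A point $x$ of $\cC_n$ has a height $\operatorname{ht}_n(x)$ and, for each
$j\geq n$, a {\bf digit} $c_j(x)\in D_j$ naming the copy of $\cC_j$ that
contains it. On each level of $\cC_n$, with normalized measure, the digits
are independent and uniformly distributed, and they determine the point.
Also
$\operatorname{ht}_{j+1}(x)=\operatorname{ht}_j(x)+p_j(c_j(x))$.
After an invariant null set is discarded, points $x,y$ of $\cC_n$ satisfy
$y=T^mx$ if and only if $c_j(x)=c_j(y)$ for all large $j$ and
\begin{equation}\label{orbit}
m=\operatorname{ht}_n(y)-\operatorname{ht}_n(x)
+\sum_{j\geq n}\bigl(p_j(c_j(y))-p_j(c_j(x))\bigr).
\end{equation}
A {\bf rectangle} in $X^r$ is a product of $r$ levels of one column. Finite
unions of rectangles approximate every set of finite measure. So for each
$A\subset X^r$ of positive measure and each $\epsilon>0$ there is a
rectangle $I$ with $\mu^r(I\setminus A)<\epsilon\mu^r(I)$.

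\begin{lem}\label{hered}
For every $T$, the families $\Erg(T)$ and $\Cons(T)$ are hereditary.
\end{lem}

\begin{proof}
Both families are closed under permutations and under $k\mapsto -k$. They
are closed under deleting entries, since invariant sets and wandering sets
lift from a factor of a product to the product. It remains to show, for
$S=T_k$ and an integer $q\geq 1$, that $S^q$ is ergodic or conservative
exactly when $S$ is. For conservativity this is standard
\cite[Corollary 1.1.4]{a}. Clearly $S$ is ergodic if $S^q$ is.

Suppose $S$ is ergodic and $F\circ S=\theta F$, with $F$ bounded and nonzero
and $|\theta|=1$. We may assume $|F|=1$. Each $(F\circ R_i)/F$ is
$S$-invariant, hence a constant $\theta_i$, and
$\theta=\prod_i\theta_i^{k_i}$. Fixing all coordinates but the $i$th gives
a function $f$ on $X$ with $|f|=1$ and $f\circ T=\theta_if$. For $j\neq i$
the function $f(x_i)^{k_j}f(x_j)^{-k_i}$ is $S$-invariant, hence constant.
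By Fubini's theorem $f^{k_i}$ is constant, so $\theta_i^{k_i}=1$. Thus
$\theta=1$. Every bounded $S^q$-invariant function is a finite sum of
bounded eigenfunctions of $S$, and is therefore constant.
\end{proof}

The next lemma separates $T\times\cdots\times T$ from $T\times T^{-1}$. It
gives sets whose elements can often be translated all together, while the
first can rarely be translated against any other. For $r=2$ the move is
essentially the exchange of antipodal points used in \cite{cfk} and
\cite{d2}. Lattice points of simplices are a familiar source of asymmetry
between sums and differences; see \cite{hry}. We write $e_1,e_2,\ldots$ for
standard basis vectors.

\begin{lem}\label{exchange}{\bf (Exchange Lemma)}
Let $r\geq 2$ and $\eta>0$. There are nonempty finite sets
$Q_1,\ldots,Q_r$ in some $\Z^P$, a function $\chi:Q_1\to\{0,1\}$, and sets
$Z_j\subset Q_1\times Q_j$ for $2\leq j\leq r$, such that:

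i) $Q_j-Q_j\subset\{-1,0,1\}^P$ for every $j$.

ii) $|Z_j|\leq\eta|Q_1||Q_j|$, and no pair in $(Q_1\times Q_j)\setminus Z_j$
has the same sum as another pair in $Q_1\times Q_j$.

iii) There are a subset $G$ of $Q=Q_1\times\cdots\times Q_r$ with
$|G|\geq|Q|/8$ and an injective map $G\to Q$ of the form
$$q\mapsto(q_1+w(q),\ldots,q_r+w(q)),$$
with $\chi(q_1)=1$ and $\chi(q_1+w(q))=0$ for all $q\in G$.
\end{lem}

\begin{proof}
Fix an integer $u\geq\max(4r,1/\eta)$ and let $P=4u^{r-1}$. Put
$$
Q_1=\{-e_b:1\leq b\leq P\},\qquad
Q_2=\cdots=Q_r=\{1_S: S\subset\{1,\ldots,P\},\ |S|=P/u\}.
$$
Then i) holds. Let $Z_j=\{(-e_b,1_S):b\in S\}$, which has proportion
$1/u\leq\eta$. If $b\notin S$, then $1_S-e_b$ has a negative entry at $b$,
so it determines $b$ and $S$. This proves ii).

Identify $q\in Q$ with $(b,S_2,\ldots,S_r)$. Let $\Omega$ be the set of $q$
such that $b\notin\bigcup S_j$ and $\bigcap S_j\neq\emptyset$. For uniformly
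random $q$, the first condition fails with probability at most
$(r-1)/u\leq 1/4$. The size of $\bigcap S_j$ is a sum of $P$ pairwise
negatively correlated indicators, each of mean $u^{1-r}$. So it has mean
$4$ and variance at most $4$, and by Chebyshev's inequality it vanishes
with probability at most $1/4$. Hence $|\Omega|\geq|Q|/2$.

For $q\in\Omega$ let $J=\{b\}\cup\bigcap S_j$, and let $b'\neq b$ be the
successor of $b$ in the cyclic order on $J$. Put $w(q)=e_b-e_{b'}$. Adding
$w(q)$ to every coordinate replaces $b$ by $b'$ and each $S_j$ by
$(S_j\setminus\{b'\})\cup\{b\}$. The result lies in $\Omega$ and has the
same set $J$. We can therefore recover $b$ as the predecessor of $b'$ in
$J$, so the map is injective.

Finally choose the values of $\chi$ by independent fair coin tosses. Each
$q\in\Omega$ satisfies $\chi(-e_b)=1$ and $\chi(-e_{b'})=0$ with
probability $1/4$. For some $\chi$, then, these $q$ form a set $G$ with
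$|G|\geq|\Omega|/4$.
\end{proof}

We now assemble many dilated copies of these sets into one set, designed
for a given tuple $k$. If $c=(c_1,\ldots,c_s)$ is a tuple of vectors and
$l\in\cT$ has length $s$, we write $c+lv=(c_1+l_1v,\ldots,c_s+l_sv)$.
Functions are applied to tuples entry by entry, and
$\delta=(1,0,\ldots,0)$.

\begin{lem}\label{block}{\bf (Block Lemma)}
Let $k\in\cT$ have length $r$, and let $0<\epsilon<1$. There are a finite
set $D$ in some $\Z^d$ with $|D|\geq 2$, a function
$\phi:D\to\{0,1,2,\ldots\}$, and for each $s\geq 2$ a set of at most
$s^2\epsilon|D|^s$ {\bf exceptional} elements of $D^s$, such that:

i) There are $\Gamma\subset D^r$ with $|\Gamma|\geq|D|^r/16$ and an
injective map $\Gamma\to D^r$ of the form $c\mapsto c+kv(c)$, with
$0\neq v(c)\in\Z^d$ and
$$\phi(c+kv(c))=\phi(c)-\delta.$$

ii) Let $l\in\cT$ have length $s$, with $l\not\preceq k$. Suppose
$c\in D^s$ is not exceptional, $v\in\Q^d$, and $c+lv\in D^s$. Then
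$$\phi(c+lv)-\phi(c)\in\Q\, l.$$
If also $v\neq 0$, then either $l$ is a multiple of $(1,-1)$, or $r\geq 3$
and $l\preceq(\pm k_2,\ldots,\pm k_r)$ for some choice of signs.

iii) $|D\cap(D-v)|\leq\epsilon|D|$ for every nonzero $v\in\Z^d$.
\end{lem}

\begin{proof}
Fix an integer $L\geq\max(r^2,r/\epsilon)$ and apply the Exchange Lemma
with $\eta=L^{-r-1}$. Let $t=(t_1,\ldots,t_r)$ range over the $r$-tuples of
distinct elements of $\{1,\ldots,L\}$, and let
$$\Z^d=\Z^L\oplus\bigoplus_t\Z^P.$$
Denote the components of a vector $c$ by $c^0$ and $c^t$. For
$1\leq a\leq L$, the elements of $D$ with {\bf label} $a$ are all the
vectors $c$ such that
$$
c^0=e_a,\qquad c^t\in k_jQ_j\ \text{ if } t_j=a,\qquad
c^t=0\ \text{ if $a$ does not occur in $t$}.
$$
When $t_j=a$ we write $c^t=k_jq^t(c)$. For $c$ with label $a$, define
$$\phi(c)=\sum_{t:\,t_1=a}\chi(q^t(c)).$$
Every label is carried by the same number of elements. So a uniformly
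random $c\in D$ has a uniformly random label, and given the label the
vectors $q^t(c)$ are independent and uniform in their sets $Q_j$.

Let $c\in D^s$ have labels $a_1,\ldots,a_s$. Call $c$ exceptional if two of
the labels coincide, or if there are $i\neq i'$, $t$ and $j\geq 2$ with
$$t_1=a_i,\qquad t_j=a_{i'},\qquad (q^t(c_i),q^t(c_{i'}))\in Z_j.$$
The proportion of such $c$ is at most
$s^2(1/L+L^r\eta)=2s^2/L\leq s^2\epsilon$.

For i), let $\Gamma$ consist of those $c\in D^r$ whose labels are distinct,
and so form a tuple $t$, and for which $q=(q^t(c_1),\ldots,q^t(c_r))$ lies
in $G$. The labels are distinct with probability at least $1/2$, so
$\Gamma$ has proportion at least $1/16$. Let $v(c)$ have $t$-component
$w(q)$ and all other components zero. The map $c\mapsto c+kv(c)$ keeps the
labels, acts on $q$ by the injective map of the Exchange Lemma, and changes
nothing else. It lowers $\phi(c_1)$ by one. The component $t$ does not
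enter $\phi(c_i)$ for $i\geq 2$, so these values are unchanged.

For ii), put $c'=c+lv$, and suppose first that $v^0=0$. Then $c_i'$ has the
same label $a_i$ as $c_i$. Consider any $t$ with $v^t\neq 0$. The
$t$-component of every $c_i$ changes, so each $a_i$ occurs in $t$, say
$a_i=t_{\pi(i)}$. The labels are distinct, so $\pi$ is injective. With
$q_i=q^t(c_i)$ and $q_i'=q^t(c_i')$ we have
$$k_{\pi(i)}(q_i'-q_i)=l_iv^t\qquad(1\leq i\leq s).$$
The vectors $q_i'-q_i$ are thus nonzero and parallel, and their entries lie
in $\{-1,0,1\}$. Hence $q_i'-q_i=\sigma_iw$ for one vector $w\neq 0$ and
signs $\sigma_i$. It follows that $l$ is a rational multiple of
$(\sigma_ik_{\pi(i)})_{i\leq s}$. Since $l\not\preceq k$, the signs are not
all equal.

If $\pi(i)=1$ for some $i$, choose $i'$ with $\sigma_{i'}=-\sigma_i$. Then
$q_i+q_{i'}=q_i'+q_{i'}'$ and $q_i\neq q_i'$. So
$(q_i,q_{i'})\in Z_{\pi(i')}$, which is impossible as $c$ is not
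exceptional. Therefore $\pi$ omits the value $1$. This shows that $r\geq 3$,
that $l\preceq(\pm k_2,\ldots,\pm k_r)$, and that the component $t$ enters
none of the values $\phi(c_i)$. As this holds for every $t$ with
$v^t\neq 0$, we get $\phi(c')=\phi(c)$. Both assertions follow in this
case.

Now suppose $v^0\neq 0$, and let $a_i'$ be the label of $c_i'$. We have
$e_{a_i'}-e_{a_i}=l_iv^0\neq 0$ for all $i$. So the $|l_i|$ are all equal,
and $l_i=l_{i'}$ implies $a_i=a_{i'}$. Since the labels $a_i$ are distinct,
$s=2$ and $l_2=-l_1$. Then $a_1'=a_2$, $a_2'=a_1$ and
$c_1'+c_2'=c_1+c_2$. Thus $(c_2',c_1')=c+l\tilde v$ for some $\tilde v$
with $\tilde v^0=0$. The first case gives $\phi(c_2')=\phi(c_1)$ and
$\phi(c_1')=\phi(c_2)$, so $\phi(c')-\phi(c)$ is a multiple of $(1,-1)$.
This proves ii).

For iii), let $c,c+v\in D$. If $v^0\neq 0$, then $v$ determines the label of
$c$. Otherwise fix $t$ with $v^t\neq 0$; the label of $c$ must occur in
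$t$. In either case there are at most $r$ possible labels, and
$r/L\leq\epsilon$.
\end{proof}

\section{A \boldmath$T$\unboldmath\ with Prescribed Products}

Let $E\subset K\subset\cT$ be hereditary families such that

\smallskip
(a) $(1,-1)\in K$;

(b) if $k\in K$ has length at least $3$, then $K$ contains every tuple
obtained from $k$ by deleting one entry and changing the signs of any of
the others.
\smallskip

\noindent Both conditions hold when $K=\cT$. Condition (a) cannot be
avoided, since $T\times T^{-1}$ is conservative for every rank one $T$
\cite{cfk}.

Choose a sequence $k^{(1)},k^{(2)},\ldots$ in $K$ in which every member of
$K$ appears infinitely often. Let $D_n\subset\Z^{d_n}$ and $\phi_n$ be given
by the Block Lemma for $k^{(n)}$ and $\epsilon=2^{-n}$. \emph{If
$k^{(n)}\notin E$, replace $\phi_n$ by the zero function.} Put
$\Phi_n=\max\phi_n$. Choose a homomorphism $\lambda_n:\Z^{d_n}\to\Z$ that
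vanishes at no nonzero element of the finite set
$$
\{\alpha z+\beta z': z,z'\in D_n-D_n,\ \ \alpha,\beta\in\Z,\ \
|\alpha|,|\beta|\leq n\}.
$$
In particular $\lambda_n$ is injective on $D_n-D_n$. Given $h_n$, define
$$
M_n=2n(h_n+\Phi_n)+1,\qquad p_n(c)=M_n\lambda_n(c)+\phi_n(c)-b_n,
$$
where the constant $b_n$ makes $\min p_n=0$, and let
$h_{n+1}=2(h_n+\max p_n)$. Values of $p_n$ at distinct points differ by at
least $M_n-\Phi_n>h_n$, so these data define a rank one transformation $T$.
The measure of the column at least doubles at each stage, so we may take
$X=[0,\infty)$.

The size of $M_n$ turns approximate relations among positions into exact
relations in $D_n$.

\begin{lem}\label{separate}
Let $l\in\cT$ have length $s$, and let $n\geq\max_i|l_i|$. Suppose
$c,c'\in D_n^s$ and $u\in\Z^s$ satisfy $\max_i|u_i|<h_n$ and
$$u+p_n(c')-p_n(c)\in\Q\, l.$$
Then $c'=c+lv$ for some $v\in\Q^{d_n}$.
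\end{lem}

\begin{proof}
Let $y=u+p_n(c')-p_n(c)$ and $z_i=l_1(c_i'-c_i)-l_i(c_1'-c_1)$. Each $y_i$
differs from $M_n\lambda_n(c_i'-c_i)$ by less than $h_n+\Phi_n$. Since
$l_1y_i-l_iy_1=0$, we get
$$M_n|\lambda_n(z_i)|\leq 2n(h_n+\Phi_n)<M_n.$$
So $\lambda_n(z_i)=0$, and $z_i=0$ by the choice of $\lambda_n$. Take
$v=(c_1'-c_1)/l_1$.
\end{proof}

\begin{thm}\label{joint}
Let $E\subset K$ be hereditary families satisfying {\rm (a)} and {\rm (b)}.
The rank one infinite measure preserving transformation $T$ constructed
above has $\Erg(T)=E$ and $\Cons(T)=K$, and is of zero type.
\end{thm}

\begin{proof}
We first treat the tuples that belong to $K$. Let $k\in K$ have length $r$.
Put $e=1$ if $k\in E$, and $e=0$ otherwise. We claim that every
$A\subset X^r$ of positive measure has a subset of positive measure on
which
\begin{equation}\label{match}
R_1^{-e}T_k^m x\in A
\end{equation}
for some integer $m\neq 0$.

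Choose a rectangle $I$, with sides in some $\cC_n$, such that
$\mu^r(I\setminus A)<\mu^r(I)/32$. Choose $N\geq n$ with $k^{(N)}=k$. Let
$I'$ be the set of $x\in I$ whose tuple $c$ of $N$th digits lies in the set
$\Gamma$ of the Block Lemma. Then $\mu^r(I')\geq\mu^r(I)/16$. For $x\in I'$,
let $\tau x$ be the point of $I$ whose $N$th digits are $c+kv(c)$ and whose
other digits are those of $x$. The map $\tau:I'\to I$ is injective and
measure preserving. Hence $x$ and $\tau x$ both lie in $A$ for a set of $x$
of positive measure. Now
$$p_N(c+kv(c))-p_N(c)=mk-e\delta,\qquad m=M_N\lambda_N(v(c)),$$
and $m\neq 0$ because $k_1v(c)$ is a nonzero element of $D_N-D_N$. By
(\ref{orbit}), $\tau x=R_1^{-e}T_k^mx$. Only finitely many values of $m$
occur, so the claim follows.

If $k\in K\setminus E$, the claim says that $T_k$ is conservative. Let
$k\in E$, and let $F$ be a $T_k$-invariant set. The set
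$A=F\setminus R_1F$ is also $T_k$-invariant. If it had positive measure,
(\ref{match}) would give a point $y=T_k^mx\in A$ with
$R_1^{-1}y\in A\subset F$, contrary to $y\notin R_1F$. So $A$ is null.
Applying this to the complement of $F$ as well, we get $R_1F=F$ modulo null
sets. Every permutation of $k$ is in $E$, so the same holds for each $R_i$.
Since $T$ is ergodic, Fubini's theorem shows that $F$ is null or conull.
Thus $E\subset\Erg(T)$ and $K\subset\Cons(T)$.

\smallskip
For the reverse inclusions, fix $l\in\cT$ of length $s$. Choose
$n\geq\max(2,\max_i|l_i|)$ with $s^2\sum_{j\geq n}2^{-j}<1$. Let $U$ be the
set of $x\in B_n^s$ whose tuple of digits $c_j(x)\in D_j^s$ is not
exceptional for any $j\geq n$. Then $\mu^s(U)>0$. Suppose that
$$T_l^mx=R_1^ey,\qquad x\in U,\quad y\in B_n^s,\quad e\in\{0,1\}.$$
As $h_n\geq 2$, the set $TB_n$ is the level of $\cC_n$ at height $1$. So
(\ref{orbit}) gives $c_j(x)=c_j(y)$ for all large $j$, and
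\begin{equation}\label{expand}
ml=e\delta+\sum_{j\geq n}\Delta_j,\qquad
\Delta_j=p_j(c_j(y))-p_j(c_j(x)).
\end{equation}
For every $N\geq n$, the entries of $e\delta+\sum_{n\leq j<N}\Delta_j$ are
differences of heights in $\cC_N$, so they are less than $h_N$ in absolute
value. Lemma~\ref{separate} therefore yields
\begin{equation}\label{descent}
\Delta_j\in\Q\, l\ \text{ for all } j>N\quad\Longrightarrow\quad
c_N(y)=c_N(x)+lv\ \text{ for some } v\in\Q^{d_N}.
\end{equation}

Let $l\notin E$. We show by downward induction that $\Delta_N\in\Q\, l$ for
all $N\geq n$. This is clear for large $N$. If it holds for all indices
above $N$, then (\ref{descent}) gives
$$\Delta_N=M_N\lambda_N(v)\,l+\phi_N(c_N(x)+lv)-\phi_N(c_N(x)),$$
where $\lambda_N$ is extended linearly to $\Q^{d_N}$. If $k^{(N)}\notin E$,
then $\phi_N=0$. If $k^{(N)}\in E$, then $l\not\preceq k^{(N)}$ because $E$
is hereditary, and part ii) of the Block Lemma applies. In both cases
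$\Delta_N\in\Q\, l$. Now (\ref{expand}) gives $e\delta\in\Q\, l$, and this
forces $e=0$ since $l_2\neq 0$. So the $T_l$-orbit of $U$ misses
$R_1(B_n^s)$, and $T_l$ is not ergodic.

Let $l\notin K$, and take $e=0$. If $m\neq 0$, there is a largest $N$ with
$c_N(x)\neq c_N(y)$. Then (\ref{descent}) applies, with $v\neq 0$. Also
$l\not\preceq k^{(N)}$, because $K$ is hereditary. By part ii) of the Block
Lemma, either $l$ is a multiple of $(1,-1)$, or $k^{(N)}$ has length
$r\geq 3$ and $l\preceq(\pm k_2^{(N)},\ldots,\pm k_r^{(N)})$. By (a) and
(b), either alternative puts $l$ in $K$, a contradiction. Hence $U$ is
wandering for $T_l$, and $T_l$ is not conservative.

\smallskip
It remains to show that $T$ is of zero type. Let $m\neq 0$ and
$x,T^mx\in B_1$. Let $N$ be the last index at which their digits differ,
and put $v=c_N(T^mx)-c_N(x)\neq 0$. By (\ref{orbit}),
$$|m-M_N\lambda_N(v)|<h_N+\Phi_N<M_N/2.$$
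Thus $|m|>M_N/2>h_N$. Also $|m|<h_{N+1}$, as $m$ is a difference of heights
in $\cC_{N+1}$. So $m$ determines $N$, then $\lambda_N(v)$, and then $v$.
Since $c_N(x)\in D_N\cap(D_N-v)$, part iii) of the Block Lemma gives
$$\mu(B_1\cap T^{-m}B_1)\leq 2^{-N}.$$
This tends to $0$ as $|m|\to\infty$. Every level lies in some $T^iB_1$, and
finite unions of levels approximate every set of finite measure. Hence $T$
is of zero type.
\end{proof}

\begin{thm}\label{main}
For a family $E\subset\cT$ the following are equivalent.

i) $E=\Erg(T)$ for some measure preserving transformation $T$.

ii) $E$ is hereditary.

iii) $E=\Erg(T)$ for a rank one infinite measure preserving $T$ of zero
type.

iv) $E=\Erg(T)$ for a rigid rank one infinite measure preserving $T$.
\end{thm}

\begin{proof}
Each of iii) and iv) implies i), and i) implies ii) by Lemma~\ref{hered}.
Theorem~\ref{joint} with $K=\cT$ shows that ii) implies iii).

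To obtain iv) from ii), take $K=\cT$ and use the Block Lemma only at odd
stages, listing every tuple infinitely often among them. At even stages let
$D_n=\{0,1,\ldots,n\}\subset\Z$ and $\phi_n=0$, let $\lambda_n$ be the
identity, and declare no tuple exceptional. Define $M_n$, $p_n$ and
$h_{n+1}$ as before. The proof that $E\subset\Erg(T)$ uses only the odd
stages. The proof that $\Erg(T)\subset E$ uses only Lemma~\ref{separate} at
a stage with $\phi_n=0$, and that lemma still holds. So $\Erg(T)=E$. For
even $n$, the map $T^{M_n}$ carries each copy of $\cC_n$ but the last onto
the next copy. Hence
$\mu(T^{M_n}A\bigtriangleup A)\leq 2\mu(A)/(n+1)$ for every union $A$ of
levels of $\cC_n$, and $T$ is rigid.
\end{proof}

\begin{cor}
There is a rank one infinite measure preserving $T$ such that
$T^{k_1}\times\cdots\times T^{k_r}$ is ergodic for all positive
$k_1,\ldots,k_r$, while $T\times T^{-1}$ is not ergodic. In particular $T$
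has infinite ergodic index.
\end{cor}

\begin{proof}
The tuples whose entries all have the same sign form a hereditary family
that does not contain $(1,-1)$.
\end{proof}

The next corollary extends the theorem of Adams and Silva \cite{as} to
products of any length, and to two-fold products with any ratio. By
Lemma~\ref{hered} and the result of \cite{cfk} quoted above, it covers
every pattern that a rank one transformation can have in these two
settings.

\begin{cor}
i) Let $E\subset K$ be hereditary families of tuples of constant sign.
There is a rank one infinite measure preserving $T$ such that, for every
$k\in\cT$ with positive entries, $T_k$ is ergodic exactly when $k\in E$,
and conservative exactly when $k\in K$.

ii) Let $W\subset W'\subset\Q\setminus\{0\}$ be closed under taking
reciprocals, with $-1\in W'$. There is a rank one infinite measure
preserving $T$ such that, for all nonzero integers $p$ and $q$, the product
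$T^p\times T^q$ is ergodic exactly when $p/q\in W$, and conservative exactly
when $p/q\in W'$.
\end{cor}

\begin{proof}
For i), enlarge $K$ by adding all sign changes of its members and all pairs
$(p,-p)$. The new family is hereditary, satisfies (a) and (b), and has the
same positive tuples as $K$. For ii), let $E$ and $K$ consist of the pairs
with ratio in $W$ and in $W'$, so that (b) is vacuous. In both cases apply
Theorem~\ref{joint}.
\end{proof}

\noindent{\bf Remark.} 1. For each $l\in\cT$ the family
$\{k: l\not\preceq k\}$ is hereditary. So the ergodicity of any collection
of products $T_k$ implies that of $T_l$ only if $l\preceq k$ for some $k$
in the collection.

2. Fix $r\geq 3$. Let $E$ consist of the constant tuples of length at most
$r$. Let $K$ consist of these and of the tuples of length less than $r$
whose entries have equal absolute values. Theorem~\ref{joint} gives a rank
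one $T$ whose $r$-fold Cartesian power is ergodic, while no $r$-fold
product of copies of $T$ and $T^{-1}$ involving both is even conservative.

3. We do not know whether (b) can be dropped from Theorem~\ref{joint}, so
the description of $\Cons(T)$ for mixed signs remains incomplete. Condition
(b) plays no part in Theorem~\ref{main}. Removing it would give a negative
answer to a question raised in \cite{lsa}: if all Cartesian powers of $T$
are conservative, must all products of copies of $T$ and $T^{-1}$ be
conservative?

\end{document}
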